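\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Long-time behavior of large solutions and non-decaying equilibria for incompressible viscoelastic flows}
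\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns incompressible Hookean viscoelastic flows in $\R^d$ ($d=2,3$) whose data are not assumed to be small. We first prove that a global finite energy weak solution tends to zero in $L^2$ if its deformation tensor stays bounded and has uniformly vanishing mean oscillation. Then we characterize the data that give the rate $t^{-\alpha}$ in the optimal range $0<\alpha\le (d+2)/4$, and we find the asymptotic profile for localized data. A global strong solution either tends to infinity in $H^2$, or obeys these laws together with sharp estimates for all its derivatives. Finally, we show that boundedness alone does not suffice for weak solutions: there are nontrivial equilibria with bounded, compactly supported strain and arbitrarily small energy.
\end{abstract}

\section{Introduction}

The motion of an incompressible viscoelastic fluid with Hookean elasticity is governed by
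\begin{equation}\label{sys}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla p=\nabla\cdot(\F\F^T),\\
\nabla\cdot\bu=0,\\
\F_t+\bu\cdot\nabla\F=\nabla\bu\,\F,\\
(\bu,\F)|_{t=0}=(\bu_0,\F_0),
\end{cases}
\end{equation}
in $[0,\infty)\times\R^d$, $d=2,3$. The unknowns are the velocity $\bu$, the pressure $p$ and the deformation tensor $\F$, and $\mu>0$ is the viscosity. With the strain $\E=\F-\I$ and $U=(\bu,\E)$, the energy balance reads
\[
\frac12\frac{d}{dt}\|U\|_{L^2}^2+\mu\|\nabla\bu\|_{L^2}^2=0 .
\]
Only the velocity is dissipated, so it is not clear that the elastic energy has to disappear.

Global classical solutions near equilibrium were constructed in \cite{LLZ05,CZ,LLZ08}, and two-dimensional weak solutions with small discontinuous strain in \cite{HL}. Hu and Wu \cite[Theorem 2.1]{HW} proved that, if $d=3$ and $U_0\in L^1$ is small in $H^2$, then $\|U(t)\|_{L^2}=O(t^{-3/4})$ and $\|\nabla U(t)\|_{H^1}=O(t^{-5/4})$. They also stated a matching lower bound for $\|U(t)\|_{L^2}$ (see Remark \ref{remL1}). For data small in $H^3(\R^3)$, Li and Wang \cite{LW} treated all derivatives and obtained $L^p$ estimates of diffusion wave type, including $\|\bu(t)\|_{L^\infty}=O(t^{-2})$. Chen, Fei, Liu and Wu \cite{CFLW} recently gave necessary and sufficient conditions for one-sided and two-sided decay in the more general Oldroyd-B system without damping. They assume smallness in a critical Besov space, and their range of low-frequency indices corresponds to $L^2$ rates $t^{-\alpha}$ with $\alpha<d/4$. Wang, Xin, Yang and Yuan \cite{WXYY} constructed solutions with small energy and strain but large velocity oscillations, and proved convergence in $L^p$, $p>2$, without a rate.

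For the Navier--Stokes equations, in contrast, the decay theory needs no smallness and reaches the exponent $(d+2)/4$. This is due to Schonbek \cite{Sch} and Wiegner \cite{Wi}; see \cite{Sk,Bra} for the converse statements and \cite{FM,MS} for profiles and lower bounds. It is natural to ask whether the same theory holds for all finite energy weak solutions of \eqref{sys}.

Our first aim is to establish this theory for solutions of any size whose deformation tensor stays bounded and develops no small-scale oscillations (Theorems \ref{main} and \ref{strong}). A conditional result of a similar kind for compressible fluids is in \cite{HHW}. The main new step is a Liouville theorem for equilibria in $L^\infty\cap VMO$. It combines elliptic regularity with the energy-momentum identity that underlies the uniqueness theorem of Knops and Stuart \cite{KS} (see \cite{ST} for volume-preserving maps). It forces the strain to become small in $BMO$. We then use the variable $\bn=\Lambda^{-1}\nabla\cdot\E$ of \cite{HW} and a cross term in the spirit of \cite{Da,HW} to recover dissipation of $\E$ at the level of the energy, with no derivative of $\E$. This makes Fourier splitting applicable.

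Our second result is that the answer for arbitrary weak solutions is negative, even when $\F$ is bounded and the energy is small (Theorem \ref{sharp}). We construct stationary solutions by convex integration, following the general scheme of M\"uller and \v{S}ver\'ak \cite{MSv1,MSv2}. In \cite{MSv2,Sz} the energy is designed to fit the construction. Here it is the Dirichlet energy, and the flexibility comes from the incompressibility constraint. We do not prove existence of large global solutions, and we do not decide whether a global strong solution can tend to infinity in $H^2$.

Section 2 contains the definitions and the statements. In Section 3 we prove the Liouville theorem and the dissipation estimate. Section 4 treats the decay rates, and Section 5 the non-decaying equilibria.

\section{Preliminaries and main results}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. Repeated indices are summed, $(\nabla\bu)_{ij}=\partial_ju_i$ and $(\nabla\cdot A)_i=\partial_jA_{ij}$. The traceless part of a matrix $A$ is $A^\circ$, and $|A|$ is its Frobenius norm. We set $\widehat f(\xi)=\int \ex^{-\ii x\cdot\xi}f\,dx$ and $\Lambda=(-\Delta)^{1/2}$. The Leray projection $\mathbb P$ has symbol $\Pi(\xi)=\I-\xi\otimes\xi/|\xi|^2$, and $P_\rho$ is the Fourier projection onto $|\xi|\le\rho$. The letter $\cR$ stands for any matrix of Fourier multipliers that are homogeneous of degree zero and smooth away from the origin. The notation $f\approx g$ means $C^{-1}g\le f\le Cg$. Constants in asymptotic relations may depend on the solution.

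If $f_Q$ denotes the mean of $f$ over a cube $Q$, let
\[
\osc(f,r)=\sup\{(|f-f_Q|)_Q:\ Q\text{ has side at most }r\},\qquad \|f\|_{BMO}=\osc(f,\infty).
\]
The Fefferman--Stein inequality for the sharp function \cite{FS}, its dyadic version on a cube $Q$ of side $r$, and the maximal theorem give
\begin{equation}\label{FSineq}
\|f\|_4^2\le C\|f\|_{BMO}\|f\|,\qquad (|f-f_Q|^4)_Q\le C\osc(f,r)^2\,(|f-f_Q|^2)_Q .
\end{equation}

As in \cite{HW}, we impose the identities satisfied by the gradient of a volume-preserving deformation. They are preserved by smooth flows \cite{LLZ05,LLZ08}.
\begin{itemize}
\item[(A1)] $\det\F=1$ and $\nabla\cdot\bu=0$;
\item[(A2)] $\partial_i\F_{ij}=0$;
\item[(A3)] $\partial_l(\F_{lm}\F_{ij}-\F_{lj}\F_{im})=0$.
\end{itemize}
The system then becomes
\begin{equation}\label{sysE}
\begin{aligned}
\bu_t-\mu\Delta\bu-\nabla\cdot\E&=\mathbf g:=-\mathbb P\nabla\cdot(\bu\otimes\bu-\E\E^T),\\
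\E_t-\nabla\bu&=\mathbf h,\qquad h_{ij}:=-\partial_k(\E_{ij}u_k-u_i\E_{kj}).
\end{aligned}
\end{equation}

\begin{definition}
A (global, finite energy) weak solution is a distributional solution $U\in C_w([0,\infty);L^2)$ of \eqref{sysE}, with $\nabla\bu\in L^2(0,\infty;L^2)$, which satisfies (A1)--(A3) at every time and
\begin{equation}\label{energy}
\|U(t)\|^2+2\mu\int_s^t\|\nabla\bu\|^2d\tau\le\|U(s)\|^2\qquad(t\ge s)
\end{equation}
for $s=0$ and almost every $s>0$. It is a strong solution in $H^k$, for an integer $k\ge2$, if also $U\in C([0,\infty);H^k)$ and $\nabla\bu\in L^2_{loc}([0,\infty);H^k)$.
\end{definition}

The following existence result is needed only for examples.

\begin{lemma}[\cite{LLZ05,CZ,LLZ08}]\label{small}
If $U_0\in H^k$, $k\ge2$, satisfies (A1)--(A3) and $\|U_0\|_{H^2}\le\delta(d,\mu)$, then there is a global strong solution in $H^k$ with $\sup_t\|U(t)\|_{H^2}\le C(d,\mu)\|U_0\|_{H^2}$.
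\end{lemma}

Throughout the paper,
\[
\bn=\Lambda^{-1}\nabla\cdot\E,\qquad W=(\bu,\bn),\qquad \m(\rho)=\|P_\rho W_0\|,\qquad \alpha_*=\frac{d+2}{4}.
\]

\begin{theorem}[Optimal decay of large weak solutions]\label{main}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Let $U$ be a weak solution that satisfies one of the conditions
\begin{align}
&\limsup_{t\to\infty}\|\F(t)\|_\infty<\infty\quad\text{and}\quad\lim_{r\to0}\limsup_{t\to\infty}\osc(\F(t),r)=0,\tag{H1}\\
&\limsup_{t\to\infty}\|\E(t)\|_{BMO}<\varepsilon_0.\tag{H2}
\end{align}
Then $\|U(t)\|\to0$. Moreover, the following hold as $t\to\infty$ and $\rho\to0$.

(i) For $0<\alpha\le\alpha_*$, we have $\|U(t)\|=O(t^{-\alpha})$ if and only if $\m(\rho)=O(\rho^{2\alpha})$.

(ii) Let $0<\alpha<\alpha_*$. If $\m(\rho)=O(\rho^{2\alpha})$, then
\begin{equation}\label{heat}
\|U(t)\|=\|\ex^{\mu t\Delta/2}W_0\|+o(t^{-\alpha}).
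\end{equation}
We have $\|U(t)\|\approx t^{-\alpha}$ if and only if $\m(\rho)\approx\rho^{2\alpha}$.

(iii) If $U_0\in L^1$, then $\|U(t)\|=o(t^{-d/4})$.

(iv) If $(1+|x|)U_0\in L^1$, then $\|U(t)\|=O(t^{-\alpha_*})$. Set
\[
B=\int\bu_0\otimes x\,dx,\qquad M=\int_0^\infty\!\!\int(\bu\otimes\bu-\E\E^T)^\circ\,dx\,dt,
\]
and $\widehat\bv(t,\xi)=-\ii\,\ex^{-\mu t|\xi|^2/2}\,\Pi(\xi)(B+M)\xi$. Then
\begin{gather}
\|\bu(t)-\cos(t\Lambda)\bv(t)\|+\|\E(t)-\nabla\Lambda^{-1}\sin(t\Lambda)\bv(t)\|=o(t^{-\alpha_*}),\label{profile}\\
\lim_{t\to\infty}(\mu t)^{\frac{d+2}2}\|U(t)\|^2=\frac{1}{2(4\pi)^{d/2}}\Big(|B|^2+\frac d{d+2}|M|^2\Big).\label{constant}
\end{gather}
\end{theorem}

Condition (H1) contains no smallness. It holds, for instance, if $\F(t)$ has a modulus of continuity independent of $t$. Condition (H2) allows discontinuous strains and arbitrary energy. For strong solutions there is a dichotomy with no additional hypothesis.

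\begin{theorem}[Global strong solutions]\label{strong}
Let $U$ be any global strong solution in $H^k$, $k\ge2$. As $t\to\infty$, either $\|U(t)\|_{H^2}\to\infty$ or $\|U(t)\|_{H^k}\to0$. In the second case Theorem \ref{main} applies, and the following hold.

(i) Let $0<\alpha\le\alpha_*$ and $0\le j\le k$. If $\|U(t)\|$ is $O(t^{-\alpha})$, $o(t^{-\alpha})$ or $\approx t^{-\alpha}$, then the same relation holds between $\|\nabla^jU(t)\|$ and $t^{-\alpha-j/2}$.

(ii) If $(1+|x|)U_0\in L^1$ and $k\ge d$, then for large $t$
\[
\|U(t)\|_p\le Ct^{-\frac{3d+1}4+\frac{2d-1}{2p}},\qquad 2\le p\le\infty .
\]
The reverse inequality holds, with another constant, if $(B,M)\ne(0,0)$.
\end{theorem}

\begin{remark}\label{remL1}
A divergence-free field in $L^1$ has zero mean, since its Fourier transform is continuous and orthogonal to $\xi$. Hence the hypothesis $|\widehat{u_{i0}}|\ge c_0$ near $\xi=0$, under which the lower bound $t^{-3/4}$ is stated in \cite[Theorem 2.1]{HW}, cannot be met by integrable data. By Theorem \ref{main}(iii) that lower bound never holds for such data. The exponent $d/4$ is still the best one for the whole class $L^1$: take $\E_0=0$ and $\bu_0=\delta\Lambda^{\gamma-1}(e_1\partial_2-e_2\partial_1)\ex^{-|x|^2}$ with small $\gamma,\delta>0$, so that $\m(\rho)\approx\rho^{d/2+\gamma}$. For smooth localized data in $\R^3$ with angular momentum $B\ne0$, the exact rates are $t^{-5/4-j/2}$ for $\|\nabla^jU\|$ and $t^{-5/2}$ for $\|U\|_\infty$.
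\end{remark}

The last theorem shows that the oscillation condition in (H1) and the smallness in (H2) cannot be dropped, and that the range of $\alpha$ cannot be enlarged.

\begin{theorem}[Sharpness]\label{sharp}
(i) There is $K=K(d)$ such that every ball supports a strain $\E\not\equiv0$, with $\|\E\|_\infty\le K$, for which $(0,\E)$ is a stationary weak solution. Moreover $\F=(\nabla Y)^{-1}$, where $Y$ is a volume-preserving bi-Lipschitz map equal to the identity outside the ball.

(ii) There are data in $C_c^\infty$, arbitrarily small in $H^2$, for which $\m(\rho)=O(\rho^{2\alpha_*+1})$ but $\|U(t)\|\approx t^{-\alpha_*}$.
\end{theorem}

\section{Relaxation via a Liouville theorem}

\subsection{Equilibria with vanishing mean oscillation}

\begin{lemma}\label{liouville}
Let $\E\in L^2\cap L^\infty$. Suppose that $\F=\I+\E$ satisfies (A1)--(A3), that $\osc(\F,r)\to0$ as $r\to0$, and that $\int\F\F^T:\nabla\varphi\,dx=0$ for all divergence-free $\varphi\in C_c^\infty$. Then $\E=0$.
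\end{lemma}

\begin{proof}
By (A2) and the hypothesis,
\begin{equation}\label{stat}
\partial_l(\F_{im}\F_{lm})=\partial_ip,\qquad p=\Delta^{-1}\partial_i\partial_j(\E\E^T)_{ij},
\end{equation}
and $p\in L^q$ for all $1<q<\infty$.

\emph{Step 1. Ellipticity.} Put $Z=(\F,p)$. For any constant matrix $A$, the equations (A2), (A3) and \eqref{stat} can be written as
\begin{equation}\label{frozen}
L_AZ=\nabla\cdot\mathcal Q(\F-A),
\end{equation}
where $L_A$ is their linearization at $A$ and $\mathcal Q$ is a homogeneous quadratic map. Let $A$ be invertible, $\xi\ne0$ and $\eta=A^T\xi$. A pair $(H,q)$ in the kernel of the symbol of $L_A$ satisfies
\[
\xi_iH_{ij}=0,\qquad \eta_mH_{ij}=\eta_jH_{im},\qquad H\eta=q\xi .
\]
The first two equations give $H=a\otimes\eta$ with $a\cdot\xi=0$. The third then gives $q=0$ and $a=0$. So $L_A^*L_A$ is strongly elliptic, and $\cR_A=(L_A^*L_A)^{-1}L_A^*\nabla\cdot$ is a multiplier of degree zero. All bounds are uniform for $A$ in a compact neighborhood of the essential range of $\F$. This neighborhood contains $\F_Q$ for all sufficiently small cubes $Q$.

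\emph{Step 2. Regularity.} Let $Q$ be such a cube, of side $r$, and set
\[
A=\F_Q,\qquad Z_1=\cR_A(\mathbf 1_Q\mathcal Q(\F-A)),\qquad \phi(Q)=(|Z-Z_Q|^2)_Q^{1/2}.
\]
By \eqref{FSineq}, $|Q|^{-1/2}\|Z_1\|\le C\osc(\F,r)\phi(Q)$. Also $L_A^*L_A(Z-Z_1)=0$ in $Q$. The interior gradient estimate gives, for the concentric cube $\theta Q$ with $\theta\le1/2$,
\[
\phi(\theta Q)\le C\big(\theta+\theta^{-d/2}\osc(\F,r)\big)\phi(Q).
\]
Choose $\theta$, and then $r_0$, so that the factor is at most $\theta^{3/4}$ for $r\le r_0$. Since $\phi$ is bounded on the cubes of side $r_0$, Campanato's criterion yields $Z\in C^{3/4}(\R^d)$.

Now apply a Littlewood--Paley block $\Delta_j$ to \eqref{frozen}, with the constant $A=\F(x)$, and evaluate at $x$. We get
\[
|\Delta_jZ(x)|\le C\int\frac{2^{jd}\,|\F(y)-\F(x)|^2}{(1+2^j|x-y|)^{d+2}}\,dy\le C2^{-3j/2}.
\]
Thus $Z\in C^1$.

\emph{Step 3. The energy-momentum identity.} By (A2) and (A3), the vector fields $D_m=\F_{lm}\partial_l$ satisfy $D_m\F_{ij}=D_j\F_{im}$, so they commute. Their dual one-forms are therefore closed, that is, $\F^{-1}=\nabla Y$ with $Y(0)=0$. By Hadamard's global inverse function theorem, $Y$ is a volume-preserving bi-Lipschitz diffeomorphism. In the variable $y=Y(x)$ we have $D_m=\partial/\partial y_m$ and $\E=\nabla_y(Y^{-1}(y)-y)$.

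Multiply $D_m\F_{im}=\partial_ip$ by $\F_{ij}$. This gives $D_m(\F^T\F)_{jm}=D_j(\frac12|\F|^2+p)$, or
\[
\nabla_y\cdot\Big(\E+\E^T+\E^T\E-\big(\tr\E+\tfrac12|\E|^2+p\big)\I\Big)=0 .
\]
Take one more divergence and use $D_jD_m\E_{jm}=\Delta_y\tr\E$. All the functions involved are in $L^2$, so
\begin{equation}\label{plag}
p=\Delta_y^{-1}D_jD_m(\E^T\E)_{jm}-\tfrac12|\E|^2+\tr\E .
\end{equation}
Since $\det\F=1$, the function $-\tr\E$ is a sum of minors of $\E$ of order at least two. As $\E$ is a $y$-gradient in $L^2\cap L^3$, these minors are integrable and have integral zero.

\emph{Step 4. Two evaluations of the total pressure.} Let $\chi\in C_c^\infty$ be radial and equal to one near $0$. For a matrix field $f\in L^1\cap L^2$, Plancherel's theorem gives
\[
\lim_{r\to\infty}\int\chi(x/r)\,\Delta^{-1}\partial_i\partial_jf_{ij}\,dx=\frac1d\int\tr f\,dx .
\]
Hence \eqref{stat} and \eqref{plag} imply
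\[
\int p\,\chi(x/r)\,dx\to\frac1d\|\E\|^2,\qquad \int p\,\chi(Y(x)/r)\,dx\to\Big(\frac1d-\frac12\Big)\|\E\|^2 .
\]
We have $\nabla Y-\I\in L^4$, so $|Y(x)-x|\le C|x|^{1-d/4}$ by Morrey's inequality. The two cutoffs thus differ by at most $Cr^{-d/4}$, and they agree outside an annulus $cr\le|x|\le Cr$. The two integrals differ by at most $C\|p\|_{L^{4/3}(|x|\ge cr)}$, which tends to zero. Therefore $\|\E\|=0$.
\end{proof}

\begin{proposition}\label{relax}
Let $U$ be a weak solution, $\tau>0$, $t_n\to\infty$ and $I_n=[t_n,t_n+\tau]$. Assume that
\[
\limsup_n\sup_{t\in I_n}\|\F(t)\|_\infty<\infty,\qquad \lim_{r\to0}\limsup_n\sup_{t\in I_n}\osc(\F(t),r)=0 .
\]
Then, for any points $x_n$, we have $\E(t_n,x_n+\cdot)\to0$ in $L^1_{loc}$ and $\bu(t_n,x_n+\cdot)\rightharpoonup0$ in $L^2$. In particular, (H1) implies $\|\E(t)\|_{BMO}\to0$, and hence (H2).
\end{proposition}

\begin{proof}
Let $U_n(t,x)=U(t_n+t,x_n+x)$. By \eqref{energy} and the Gagliardo--Nirenberg inequality, $\nabla\bu_n\to0$ in $L^2(0,\tau;L^2)$ and $\bu_n\to0$ in $L^2(0,\tau;L^4)$. Take any subsequence along which $\E_n(0)\rightharpoonup\bar\E$ in $L^2$. The equation for $\E$ gives $\E_n(t)\rightharpoonup\bar\E$ for every $t\in[0,\tau]$.

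Replacing $\E_n(t)$ by its averages on a grid of mesh $r\le1$ changes it by at most $C\osc(\E_n(t),r)$ in $L^1$ of a fixed ball. The averages converge, so $\E_n(t)\to\bar\E$ in $L^1_{loc}$, and by boundedness in $L^q_{loc}$ for all $q<\infty$. We can now pass to the limit in (A1)--(A3), in the oscillation bound and in the momentum equation. Lemma \ref{liouville} gives $\bar\E=0$. The momentum equation then shows that $\bu_n(t)-\bu_n(0)\rightharpoonup0$ for each $t$, so $\bu_n(0)\rightharpoonup0$.

Under (H1) we have obtained $\sup_x\int_{|y-x|<1}|\E(t,y)|dy\to0$. This controls the mean oscillation on all cubes of side at least $r$, for each fixed $r$. Smaller cubes are controlled by (H1).
\end{proof}

\subsection{Decomposed system and dissipation of the strain}

As in \cite{HW}, \eqref{sysE} gives
\begin{equation}\label{un}
\bu_t-\mu\Delta\bu-\Lambda\bn=\mathbf g,\qquad \bn_t+\Lambda\bu=\Lambda^{-1}\nabla\cdot\mathbf h .
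\end{equation}
The source $N=(\mathbf g,\Lambda^{-1}\nabla\cdot\mathbf h)$ has the form $\Lambda\cR(U\otimes U)$. Define $\E^\perp$ by $\widehat{\E^\perp}=\widehat\E\,\Pi$. Condition (A3) reads $\partial_m\E_{ij}-\partial_j\E_{im}=\partial_l(\E_{lj}\E_{im}-\E_{lm}\E_{ij})$. Applying $\Delta^{-1}\partial_m$, we find
\begin{equation}\label{hodge}
\E=-\Lambda^{-1}\nabla\bn+\E^\perp,\qquad \E^\perp=\cR(\E\otimes\E),\qquad |\widehat U|^2=|\widehat W|^2+|\widehat{\E^\perp}|^2 .
\end{equation}
Let $b=\Lambda(1+\Lambda^2)^{-1/2}$ and $|f|_*=\|bf\|$. Then
\begin{equation}\label{star}
|f|_*\le\min(\|f\|,\|\nabla f\|),\qquad \|f-P_\rho f\|\le\sqrt2\,\rho^{-1}|f|_*\quad(0<\rho\le1).
\end{equation}
We put $e(t)=\|U(t)\|$ and $\bar e(t)=\sup_{s\ge t}e(s)$. By \eqref{energy}, $\bar e=e$ almost everywhere.

\begin{proposition}\label{diss}
If $\varepsilon_0(d)$ is small enough, every weak solution satisfying (H2) admits $T$ and $C$ such that
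\begin{equation}\label{dissip}
e(t)\le2\|W(t)\|,\qquad\int_t^\infty|U|_*^2\,ds\le C\,\bar e(t)^2\qquad(t\ge T).
\end{equation}
If $e(0)\le\varepsilon_0$ and $\sup_t\|\E(t)\|_{BMO}\le\varepsilon_0$, one may take $T=0$ and $C=C(d,\mu)$.
\end{proposition}

\begin{proof}
The function $U(\lambda t,\lambda x)$ is a weak solution with viscosity $\mu/\lambda$. This scaling preserves the $BMO$ norm, multiplies the $L^2$ norm by $\lambda^{-d/2}$, and replaces $|\cdot|_*$ by an equivalent norm. So we may assume $e(0)\le\varepsilon_0$, and $\|\E(t)\|_{BMO}\le\varepsilon_0$ for $t\ge T$. Below, $t\geq T$ and $C$ depends only on $d$.

By \eqref{FSineq} and \eqref{hodge}, $\|\E\|_4\le C\varepsilon_0$ and $\|\E^\perp\|\le C\varepsilon_0\|\E\|$. This gives the first assertion.

Split $f=f^l+f^h$ with a smooth frequency cutoff at $|\xi|\approx1$. Then
\[
\|\nabla f^l\|+\|f^h\|\le C|f|_*,\qquad\|U^l\|_\infty\le C\varepsilon_0,\qquad\|\bu^h\|+\|\bu^h\|_4\le C\|\nabla\bu\| .
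\]
Use \eqref{star}, estimating the gradient of the low-low product and the $L^2$ norm of the others. With \eqref{FSineq} we obtain
\begin{equation}\label{prod}
\begin{gathered}
|U\otimes U-U^h\otimes U^h|_*\le C\varepsilon_0|U|_*,\\
\|\E^h\otimes\E^h\|\le C\varepsilon_0|\E|_*,\qquad\|\E^h\otimes\bu^h\|\le C\varepsilon_0\|\nabla\bu\| .
\end{gathered}
\end{equation}
In particular $|\E^\perp|_*\le C\varepsilon_0|U|_*$, and so $|U|_*\le2|W|_*$.

Let $J=(\bu,\Lambda(1+\Lambda^2)^{-1}\bn)$. We have $U\otimes U\in L^1_{loc}([T,\infty);L^2)$, hence $W_t\in L^1_{loc}([T,\infty);H^{-1})$. A frequency truncation shows that $J$ is locally absolutely continuous, and \eqref{un} gives
\begin{equation}\label{cross}
J'=|\bn|_*^2-|\bu|_*^2-\mu(\Lambda\bu,b^2\bn)+(\cR(\bu\otimes\bu-\E\E^T),b^2\bn)+(\cR(\E\otimes\bu),b^2\bu).
\end{equation}
The only nonlinear contribution not covered by \eqref{prod} is
\[
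|(\cR(\bu^h\otimes\bu^h),b^2\bn)|\le C\|\bu^h\|\,\|\bu^h\|_4\|\E\|_4\le C\varepsilon_0\|\nabla\bu\|^2 .
\]
So the last two terms of \eqref{cross} are bounded by $C\varepsilon_0(|\bn|_*^2+\|\nabla\bu\|^2)$. For small $\varepsilon_0$ it follows that
\[
\tfrac12|\bn|_*^2\le J'+C(1+\mu^2)\|\nabla\bu\|^2 .
\]
We integrate, and use $|J|\le e^2$ and \eqref{energy}.
\end{proof}

\section{Optimal decay rates}

\subsection{The linearized system}

In Fourier variables \eqref{un} reads
\begin{equation}\label{duh}
\widehat W(t)=\ex^{t\cA}\Big(\widehat W_0+\int_0^t\ex^{-s\cA}\widehat N(s)\,ds\Big),\qquad
\cA=\begin{pmatrix}-\mu|\xi|^2&|\xi|\\-|\xi|&0\end{pmatrix},
\end{equation}
where $|\widehat N(s,\xi)|\le C|\xi|e(s)^2$. The symmetric part of $\cA$ gives $|\ex^{t\cA}|\le1$ and $|\ex^{-t\cA}|\le\ex^{\mu t|\xi|^2}$ in operator norm. Consequently every weak solution satisfies
\begin{align}
\|P_\rho W(t)\|&\le\m(\rho)+C\rho^{2\alpha_*}\int_0^te^2ds,\qquad\|P_\rho\E^\perp(t)\|\le C\rho^{d/2}e(t)^2,\label{fwd}\\
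\m(t^{-1/2})&\le Ce(t)+Ct^{-\alpha_*}\int_0^te^2ds.\label{bwd}
\end{align}
For $|\xi|\le1/\mu$ and $\beta=|\xi|(1-\mu^2|\xi|^2/4)^{1/2}$ we have
\begin{equation}\label{semi}
\ex^{t\cA}=\ex^{-\mu t|\xi|^2/2}\Big(\cos\beta t+\frac{\sin\beta t}\beta\big(\cA+\tfrac\mu2|\xi|^2\big)\Big).
\end{equation}
In this region, therefore,
\begin{equation}\label{G}
|\ex^{t\cA}-\mathcal G|\le C(|\xi|+t|\xi|^3),\qquad
\mathcal G(t,\xi)=\ex^{-\mu t|\xi|^2/2}\begin{pmatrix}\cos t|\xi|&\sin t|\xi|\\-\sin t|\xi|&\cos t|\xi|\end{pmatrix}.
\end{equation}

\subsection{Decay of weak solutions}

In this subsection $U$ satisfies (H1) or (H2). By Propositions \ref{relax} and \ref{diss}, it satisfies \eqref{dissip}.

\begin{proposition}\label{upper}
We have $e(t)\to0$. If $0<\alpha\le\alpha_*$ and $\m(\rho)=O(\rho^{2\alpha})$, then $e(t)=O(t^{-\alpha})$.
\end{proposition}

\begin{proof}
Let $R>0$, $t\ge\max(2T,R^2)$ and $\rho=R/\sqrt t$. For almost every $s\in[t/2,t]$,
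\[
\bar e(t)\le e(s)\le2\|P_\rho W(s)\|+C\rho^{-1}|U(s)|_* .
\]
Averaging in $s$ and using \eqref{fwd}, we get, with $C$ independent of $R$,
\begin{equation}\label{rec}
\bar e(t)\le\frac CR\Big(\int_{t/2}^\infty|U|_*^2ds\Big)^{1/2}+C\m(R/\sqrt t)+CR^{2\alpha_*}t^{-\alpha_*}\int_0^te^2ds .
\end{equation}
The first two terms tend to zero and $\alpha_*\ge1$. Thus $\lim\bar e\le CR^{2\alpha_*}e(0)^2$ for every $R>0$, and $\bar e\to0$.

Now let $y(t)=\sup_{s\le t}s^\alpha\bar e(s)$. By \eqref{dissip}, the first term of \eqref{rec} is at most $CR^{-1}\bar e(t/2)$. Fixing $R$ large, we obtain for large $t$
\begin{equation}\label{rec2}
t^\alpha\bar e(t)\le\tfrac14y(t)+C+Ct^{\alpha-\alpha_*}\int_0^te^2ds .
\end{equation}
If $\alpha<1$, the last term is at most $CT_1e(0)^2+C(1-\alpha)^{-1}\bar e(T_1)y(t)$ for any $T_1$. Taking $T_1$ large shows that $y$ is bounded. If $1\le\alpha\le\alpha_*$, the case $\alpha=3/4$ gives $\int_0^\infty e^2ds<\infty$, and \eqref{rec2} again shows that $y$ is bounded.
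\end{proof}

The next lemma shows that it suffices to identify the solution at frequencies $|\xi|\lesssim t^{-1/2}$.

\begin{lemma}\label{approx}
Let $e(t)=O(t^{-\alpha})$ with $\alpha>0$. Let $\widehat V=\mathcal G\Phi$, where $\|\Phi\|_{L^2(|\xi|\le\rho)}\le C\rho^{2\alpha}$ for all $\rho>0$. If $\|P_{R/\sqrt t}(W-V)(t)\|=o(t^{-\alpha})$ for every $R>0$, then
\[
\|W(t)-V(t)\|+\|\E^\perp(t)\|=o(t^{-\alpha}).
\]
\end{lemma}

\begin{proof}
A dyadic summation gives $\|V\|\le Ct^{-\alpha}$ and $\|\nabla V\|\le Ct^{-\alpha-1/2}$. Also $\frac d{dt}\|V\|^2=-\mu\|\nabla V\|^2$. In particular
\begin{equation}\label{tight}
\|V(t)-P_{R/\sqrt t}V(t)\|\le CR^{-1}t^{-\alpha},
\end{equation}
and so $(W-V,V)=o(t^{-2\alpha})$. By \eqref{hodge},
\[
\|W-V\|^2+\|\E^\perp\|^2=e^2-\|V\|^2+o(t^{-2\alpha}).
\]
Fix $0<\delta<1/2$ and $R>0$, and let $\rho=R/\sqrt t$. By the hypothesis and \eqref{fwd}, uniformly for $s\in[(1-\delta)t,t]$,
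\[
\|P_\rho U(s)\|^2\le\|V(s)\|^2+o(t^{-2\alpha})\le\|V(t)\|^2+C\delta t^{-2\alpha}+o(t^{-2\alpha}).
\]
By \eqref{star} and \eqref{dissip}, the mean of $\|U(s)-P_\rho U(s)\|^2$ over this interval is at most $C\delta^{-1}R^{-2}t^{-2\alpha}$. Since $e(t)\le e(s)$ for almost all these $s$,
\[
\limsup_{t\to\infty}t^{2\alpha}\big(e(t)^2-\|V(t)\|^2\big)\le C\delta+C\delta^{-1}R^{-2}.
\]
Let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Convergence to zero is in Proposition \ref{upper}. Since $e$ is bounded and $\alpha_*\ge1$, the estimate $e=O(t^{-\alpha})$ implies
\begin{equation}\label{err}
t^{-\alpha_*}\int_0^te^2ds=
\begin{cases}o(t^{-\alpha}),&0<\alpha<\alpha_*,\\ O(t^{-\alpha}),&\alpha=\alpha_*.\end{cases}
\end{equation}
Part (i) follows from Proposition \ref{upper}, \eqref{bwd} and \eqref{err}.

(ii) By \eqref{duh}, \eqref{G} and \eqref{err}, Lemma \ref{approx} applies with $\Phi=\widehat W_0$. This proves \eqref{heat}. If $\m(\rho)\approx\rho^{2\alpha}$, then \eqref{bwd} and \eqref{err} bound $e$ from below. Conversely, if $e\approx t^{-\alpha}$, then $\m(\rho)=O(\rho^{2\alpha})$ by (i). For a large fixed $R$, \eqref{heat} and \eqref{tight} then give $\m(R/\sqrt t)\ge ct^{-\alpha}$.

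(iii) The field $\bu_0$ and the columns of $\E_0$ are integrable and divergence-free. So $\widehat U_0$ is continuous and vanishes at $0$, and $\m(\rho)=o(\rho^{d/2})$. We apply \eqref{heat} with $\alpha=d/4$.

(iv) Now $\widehat U_0$ is $C^1$ and vanishes at $0$. Hence $e=O(t^{-\alpha_*})$ by (i), and $e^2$ is integrable in time. We have $\widehat\bu_0=-\ii B\xi+o(|\xi|)$, and $\xi\cdot\widehat\bu_0=0$ shows that $B$ is antisymmetric. By dominated convergence, as $\xi\to0$,
\[
\widehat\bu_0+\int_0^\infty\widehat{\mathbf g}\,ds=-\ii\Pi(\xi)(B+M)\xi+o(|\xi|),\qquad
\widehat\E_0+\int_0^\infty\widehat{\mathbf h}\,ds=\Gamma(\xi)+o(|\xi|),
\]
where the matrix $\Gamma(\xi)$ is linear in $\xi$ and $\xi_i\Gamma_{ij}(\xi)=0$.

We claim that $\Gamma=0$. By \eqref{sysE}, $(\widehat\E_0+\int_0^t\widehat{\mathbf h}\,ds)\Pi=\widehat{\E^\perp}(t)$, and this is bounded by $Ce(t)^2$. Letting $t\to\infty$ and then $\xi\to0$ along rays gives $\Gamma(\xi)\Pi(\xi)=0$. So each row of $\Gamma(\xi)$ is parallel to $\xi$, and linearity forces $\Gamma(\xi)=c\otimes\xi$ with a constant vector $c$. Then $\xi_i\Gamma_{ij}=0$ gives $c=0$.

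It follows that
\[
\widehat W_0+\int_0^\infty\widehat N\,ds=\Phi(\xi)+o(|\xi|),\qquad\Phi(\xi)=\big(-\ii\Pi(\xi)(B+M)\xi,\ 0\big).
\]
For $|\xi|\le R/\sqrt t$ and large $t$,
\[
\Big|\int_0^t\ex^{-s\cA}\widehat N\,ds-\int_0^\infty\widehat N\,ds\Big|\le C_R|\xi|\int_0^\infty\min(1,s/\sqrt t)\,e(s)^2ds=o(t^{-1/2}).
\]
By \eqref{duh} and \eqref{G}, Lemma \ref{approx} applies with this $\Phi$ and $\alpha=\alpha_*$. Here $V=(\cos(t\Lambda)\bv,-\sin(t\Lambda)\bv)$, so \eqref{hodge} gives \eqref{profile}.

Finally, $\|V\|=\|\bv\|$. The mean of $|\Pi(\omega)(B+M)\omega|^2$ over the unit sphere is
\[
\frac{|B|^2+|M|^2}d-\frac{2|M|^2}{d(d+2)}=\frac{|B|^2}d+\frac{|M|^2}{d+2}.
\]
Also $(2\pi)^{-d}\int|\xi|^2\ex^{-\mu t|\xi|^2}d\xi=\frac d2(4\pi)^{-d/2}(\mu t)^{-(d+2)/2}$. This proves \eqref{constant}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(ii)}]
Take an even $\varphi\in C_c^\infty$ with $\|\nabla\partial_1\varphi\|\ne\|\nabla\partial_2\varphi\|$, and let $w=(e_1\partial_2-e_2\partial_1)\varphi$. Let $Y_\varepsilon$ be the flow of $-w$ at time $\varepsilon$. Put $\bu_0=0$ and $\F_0=(\nabla Y_\varepsilon)^{-1}$. These data satisfy (A1)--(A3). The strain $\E_0=\varepsilon\nabla w+O(\varepsilon^2)$ is even and has zero mean, so $\m(\rho)\le C\varepsilon\min(1,\rho^{2\alpha_*+1})$.

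For small $\varepsilon$, Lemma \ref{small} gives a solution with $\|U\|_{H^2}\le C\varepsilon$. Thus \eqref{dissip} and \eqref{rec} hold with $T=0$ and constants independent of $\varepsilon$. With $\alpha=3/4$, the argument for \eqref{rec2} gives $y\le\frac14y+C\varepsilon+C\varepsilon y$. Hence $e(t)\le C\varepsilon(1+t)^{-3/4}$.

We have $\|\mathbf g\|+\|\mathbf h\|\le C\varepsilon^2$. By the linear energy estimate, $U/\varepsilon$ converges in $L^2$, locally uniformly in time, to $(\eta_t,\nabla\eta)$. Here $\widehat\eta=\kappa(t,|\xi|)\widehat w$ and
\[
\kappa''+\mu|\xi|^2\kappa'+|\xi|^2\kappa=0,\qquad\kappa(0)=1,\quad\kappa'(0)=0 .
\]
Multiplying by $\kappa$ gives $\int_0^\infty(\kappa'^2-|\xi|^2\kappa^2)dt=-\mu|\xi|^2/2$. By dominated convergence,
\[
\varepsilon^{-2}M\to-\frac\mu2\int(\nabla w\,\nabla w^T)^\circ dx .
\]
The first two diagonal entries of the limit differ. So $M\ne0$ for small $\varepsilon$, and \eqref{constant} applies.
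\end{proof}

\subsection{Decay of strong solutions}

For a strong solution in $H^k$ let $X=\|\nabla^kU\|$ and $D^2=\|\nabla^{k+1}\bu\|^2+|\nabla^k\E|_*^2$. By \eqref{star},
\begin{equation}\label{split}
X\le\rho^ke+\sqrt2\,\rho^{-1}D\qquad(0<\rho\le1).
\end{equation}

\begin{lemma}
There is a locally absolutely continuous function $L\approx X^2$ such that
\begin{equation}\label{high}
L'+cD^2\le C\mathcal N,\qquad\mathcal N:=(\|U\|_\infty^2+\|\nabla\bu\|_\infty)X^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Moser inequalities give $\|\nabla^k(U\otimes U)\|\le C\|U\|_\infty X$ and
\[
\|[\nabla^k,\bu\cdot\nabla]\E\|+\|\nabla^k(\nabla\bu\,\E)\|\le C\|\nabla\bu\|_\infty X+C\|\E\|_\infty\|\nabla^{k+1}\bu\| .
\]
The energy estimate of order $k$, justified as usual by Friedrichs' commutator lemma, is therefore
\[
(X^2)'+\mu\|\nabla^{k+1}\bu\|^2\le C\mathcal N .
\]
Let $J_k=(\nabla^k\bu,\Lambda(1+\Lambda^2)^{-1}\nabla^k\bn)$. The computation \eqref{cross}, together with \eqref{hodge}, gives
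\[
J_k'\ge\tfrac12|\nabla^k\E|_*^2-C\|\nabla^{k+1}\bu\|^2-C\|U\|_\infty^2X^2 .
\]
We take $L=X^2-\delta J_k$ with a small $\delta>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
Assume that $\liminf_{t\to\infty}\|U(t)\|_{H^2}<\infty$.

\emph{Step 1. Boundedness in $H^2$.} In this step $k=2$. With $\sigma=2/(6-d)<1$, the Gagliardo--Nirenberg inequality gives $\|\nabla\bu\|_\infty\le C\|\bu\|_\infty^{1-\sigma}D^\sigma$. Also $\|U\|_\infty\le C(e(0)+X)$. By \eqref{high} and Young's inequality, $L'$ is bounded above by a continuous function of $L$. So if $L(t_n)\le K$, then $L\le K+1$ on $[t_n,t_n+\tau]$, with $\tau$ independent of $n$. Since $H^2\subset C^{1/2}$, Proposition \ref{relax} shows that, for each $K$,
\begin{equation}\label{sup}
\|U(t)\|_\infty\to0\quad\text{as }t\to\infty\text{ within }\{t:L(t)\le K\}.
\end{equation}
At any time when $X\le3D$ we have
\begin{equation}\label{absorb}
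\mathcal N\le C(\|U\|_\infty^2+\|U\|_\infty^{1-\sigma}X^\sigma)D^2 .
\end{equation}
Choose $K>\liminf L$ so large that $L\ge K$ implies $X\ge2e(0)$, and hence $X\le3D$ by \eqref{split}. By \eqref{high}--\eqref{absorb}, $L'\le0$ at almost all large times with $K\le L\le K+1$. Therefore $L\le K$ for all large $t$. In particular (H1) holds, $e\to0$ and $\|U\|_\infty\to0$.

\emph{Step 2. Derivatives.} Let $k\ge2$ be arbitrary. If $D=0$, then $U=0$. At times when $0<D<e$, write $D=e\lambda^{k+1}$ with $\lambda<1$. Then \eqref{split} and interpolation give
\[
X\le Ce\lambda^k,\qquad\|U\|_\infty\le Ce\lambda^{d/2},\qquad\|\nabla\bu\|_\infty\le Ce\lambda^{1+d/2}.
\]
As $d\ge2$, this yields $\mathcal N\le C(e^2+e)D^2=o(1)D^2$. At times when $D\ge e$, we have $X\le3D$. For $k=2$, \eqref{absorb} then gives $\mathcal N=o(1)D^2$. For $k>2$ we use $\mathcal N\le o(1)D^2+3\|\nabla\bu\|_\infty XD$. In all cases, for large $t$,
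\[
L'+\tfrac c2D^2\le a(t)L,
\]
with $a=0$ if $k=2$ and $a=C\|\nabla\bu\|_\infty^2$ otherwise. The case $k=2$ and \eqref{energy} give $\nabla\bu\in L^2(0,\infty;H^2)$, so $a$ is integrable.

Fix $\ell>k+2\alpha_*$. Using \eqref{split} with $\rho^2$ a large multiple of $1/t$, we get $(t^\ell L)'\le a\,t^\ell L+Ct^{\ell-k-1}e^2$ for large $t$. Hence
\[
X(t)^2\le Ct^{-\ell}\Big(1+\int_1^ts^{\ell-k-1}e(s)^2ds\Big).
\]
This proves $\|U\|_{H^k}\to0$. By interpolation it also proves the $O$ and $o$ statements in (i).

If $e\approx t^{-\alpha}$, then Theorem \ref{main}(i), \eqref{fwd} and \eqref{err} give $\|P_{r/\sqrt t}U(t)\|\le(Cr^{2\alpha}+o(1))t^{-\alpha}$ for $0<r\le1$. For a small fixed $r$, at least half of the energy thus lies in $|\xi|\ge r/\sqrt t$. This gives the lower bounds in (i).

\emph{Step 3. $L^p$ estimates.} We use the dispersion of diffusion waves, as in \cite{HZ,LW}. Let $\psi$ be smooth and supported in a fixed annulus. By stationary phase \cite[Chapter VIII]{St}, the inverse Fourier transform of $\ex^{\pm\ii\tau|\xi|}\psi$ is bounded by $C_m(1+\tau)^{-(d-1)/2}(1+||x|-\tau|)^{-m}$ for every $m$. Thus
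\begin{equation}\label{phase}
\|(\ex^{\pm\ii\tau|\xi|}\psi)^\vee\|_q\le C(1+\tau)^{(d-1)(1/q-1/2)},\qquad1\le q\le\infty,\ \tau\ge0,
\end{equation}
where $C$ is controlled by finitely many derivatives of $\psi$.

Let $\chi$ be a smooth cutoff supported in $|\xi|\le1/\mu$ and equal to one near $0$. Put $\gamma=(3d+1)/4$. By \eqref{semi}, $\chi\ex^{t\cA}$ is a sum of terms $\ex^{\pm\ii t|\xi|}\psi_\pm(t,\xi)$. On $|\xi|\approx2^j$, all rescaled derivatives of $\psi_\pm$ are $O(\ex^{-c4^jt})$. So the kernel of $\chi\ex^{t\cA}\Lambda\cR$ is bounded by
\[
C\sum_{2^j\le C}2^{j(d+1)}(1+2^jt)^{-(d-1)/2}\ex^{-c4^jt}\le C(1+t)^{-\gamma}.
\]
The formula $\widehat U_0(\xi)=\int_0^1\xi\cdot\nabla\widehat U_0(s\xi)ds$ shows that $W_0=\Lambda\cR f$ with $f\in L^1$. Also $\|U\otimes U\|_1\le C(1+t)^{-2\alpha_*}$, and $2\alpha_*\ge\gamma>1$. Duhamel's formula gives $\|\chi(\nabla/\ii)\cR W\|_\infty=O(t^{-\gamma})$. The low frequencies of $\E^\perp$ are bounded by $Ce^2$, and the high frequencies of $U$ by $C\|\nabla^kU\|$. Both are $O(t^{-\gamma})$, because $k\ge d$. Thus $\|U\|_\infty=O(t^{-\gamma})$, and interpolation with $L^2$ gives the upper bound in (ii).

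If $(B,M)\ne(0,0)$, choose a vector $\psi\in C_c^\infty(\R^d\setminus\{0\})$ with $(\widehat\bv(1),\psi)\ne0$. Let $\widehat\varphi_t=\ex^{-\ii t|\xi|}\psi(\sqrt t\,\xi)$. By \eqref{profile}, $\|\bu+\ii\bn-\ex^{-\ii t\Lambda}\bv\|=o(t^{-\alpha_*})$. Using \eqref{phase} with $\tau=\sqrt t$, we obtain for large $t$
\[
ct^{-\frac{d+1}2}\le|(\bu+\ii\bn,\varphi_t)|\le\|U\|_p\big(\|\varphi_t\|_{p'}+\|\Lambda^{-1}\nabla\varphi_t\|_{p'}\big)\le C\|U\|_p\,t^{\frac{d-1}4-\frac{2d-1}{2p}} .
\]
This is the lower bound.
\end{proof}

\section{Non-decaying equilibria}

It remains to prove Theorem \ref{sharp}(i). For every smooth volume-preserving diffeomorphism $Y$, the field $\F=(\nabla Y)^{-1}$ satisfies (A1)--(A3). We also need $\nabla\cdot(\F\F^T)^\circ$ to be a gradient. We therefore introduce an independent stress $\T$ with this property, and remove the defect $\T-(\F\F^T)^\circ$ by oscillations.

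\subsection{The geometry of the defect}

Let $\mathcal M=SL(d)\times\mathrm{Sym}_0$, where $\mathrm{Sym}_0$ is the space of traceless symmetric matrices. For $z=(\F,\T)\in\mathcal M$ put $\sR(z)=\T-(\F\F^T)^\circ$. We write $[\F,\sR]$ for the point with first component $\F$ and defect $\sR$. A segment in $\mathcal M$ is \emph{admissible} if it has the form
\begin{equation}\label{segment}
(\F,\T)+s\big((a\otimes\nu)\F,\,S\big),\quad s_1\le s\le s_2,\qquad|\nu|=1,\quad a\cdot\nu=0,\quad S\nu\parallel\nu .
\end{equation}
Since $(a\otimes\nu)^2=0$, any point of the line may serve as base point.

\begin{lemma}\label{geometry}
There is a bounded open set $\cU\subset\mathcal M$, containing all $(\I,\T)$ with $0<|\T|<1$, with the following property. If $0\le f\le|\sR|$ on $\cU$ and $f$ is convex on every admissible segment contained in $\cU$, then $f=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Dilations.} For $z=[\F,\sR]$ and a unit vector $\nu$, set
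\[
w=\sR\nu-(\nu\cdot\sR\nu)\nu,\qquad q=|\F^T\nu|^2,\qquad a=w/q,\qquad\pi_\nu z=[(\I+a\otimes\nu)\F,\,0].
\]
The difference of the stresses of $z$ and $\pi_\nu z$ maps $\nu$ to $\sR\nu-qa$ plus a multiple of $\nu$. So the segments of the line through these points are admissible. Let $\Phi^\nu_tz=\pi_\nu z+t(z-\pi_\nu z)$ for $t>0$, the combination being taken in the variables $(\F,\T)$. Expanding $\F\F^T$ along the line gives
\begin{equation}\label{dil}
\Phi^\nu_{1+s}[\F,\sR]=\big[(\I-s\,a\otimes\nu)\F,\ (1+s)\big(\sR-sq(a\otimes a)^\circ\big)\big].
\end{equation}
This map preserves $q$ and multiplies $a$ by $1+s$, so it preserves $\pi_\nu$. Hence $\Phi_t^\nu$ is a homeomorphism of $\mathcal M$, with inverse $\Phi^\nu_{1/t}$.

We also use the homeomorphisms $\Phi_t^*[\F,\sR]=[\F,t\sR]$. Their orbits are admissible, with $a=0$ and $\nu$ an eigenvector of $\sR$.

Consider either kind of dilation, and suppose that $\Phi_sz\in\cU$ for $0<s\le t$. For $f$ as in the statement, $s\mapsto f(\Phi_sz)$ is convex and tends to zero as $s\to0$. Therefore
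\begin{equation}\label{contr}
f(\Phi_sz)\le(s/t)\,f(\Phi_tz),\qquad0<s\le t .
\end{equation}

\emph{Step 2. Large defects.} Fix $\tau>0$. By \eqref{dil}, as $L\to\infty$ the maps $\Phi^*_{1/L}\Phi^\nu_{1+\tau/L}\Phi^*_L$ converge locally uniformly to
\[
\Psi_{\nu,\tau}[\F,\sR]=\big[(\I-\sigma\,w\otimes\nu)\F,\ \sR-\sigma(w\otimes w)^\circ\big],\qquad\sigma=\tau/q .
\]
Define
\[
\mathcal C=\{[\F,\sR]:|\F-\I|\le1,\ |\sR|=1\},\qquad\mathcal O=\{[\F,\sR]:|\F-\I|<1,\ 0<|\sR|<1\}.
\]
We claim that each $z\in\mathcal C$ is sent into $\mathcal O$ by a finite composition of maps $\Psi_{\nu,\tau}$. Let $\mathcal Z$ be the closure of the set of images of $z$ under such compositions. It is invariant under every $\Psi_{\nu,\tau}$. As $\mathcal O$ is open, it suffices to show that $\mathcal Z$ meets $\mathcal O$.

Suppose that a defect has orthonormal eigenvectors $e_i$ with eigenvalues $r_i$. For $i\neq j$ and $\nu=\cos\theta\,e_j+\sin\theta\,e_i$ we have, without summation,
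\begin{equation}\label{w}
w=(r_i-r_j)\sin\theta\cos\theta\,(\cos\theta\,e_i-\sin\theta\,e_j).
\end{equation}
First apply this to the defect $\sR$ of $z$, with $r_i>0>r_j$ and a small $\theta>0$. Then $w\cdot\sR w>0$, and
\[
|\sR-\sigma(w\otimes w)^\circ|^2=1-2\sigma\,w\cdot\sR w+O(\sigma^2).
\]
So $\mathcal Z$ contains a point whose defect $\sR_1$ satisfies $0<|\sR_1|<1$.

Next apply \eqref{w} to $\sR_1$. Let $[\F',\sR_1]\in\mathcal Z$, $r_i\ne r_j$ and $\gamma\in\R\setminus\{0\}$. For small $\theta$ of the appropriate sign, choose $\sigma>0$ with $\sigma(r_i-r_j)\sin\theta\cos\theta=-\gamma$. As $\theta\to0$, we have $\sigma\,w\otimes\nu\to-\gamma\,e_i\otimes e_j$ and $\sigma|w|^2\to0$. Hence
\[
[(\I+\gamma\,e_i\otimes e_j)\F',\sR_1]\in\mathcal Z .
\]
These shears generate $SL(d)$. Indeed, if $r_i=r_j$ with $i\ne j$, there is $l$ with $r_l\ne r_i$, and the $(i,j)$ shears are commutators of $(i,l)$ and $(l,j)$ shears. Thus $[\I,\sR_1]\in\mathcal Z\cap\mathcal O$, which proves the claim.

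\emph{Step 3. The set $\cU$.} Cover the compact set $\mathcal C$ by finitely many bounded open sets $V_i$, each of whose closures is sent into $\mathcal O$ by one composition from Step 2. Fix $L\ge1$ large. By the locally uniform convergence, there are unit vectors $\nu_{il}$ and numbers $t_{il}>1$, $1\le l\le m_i$, such that the open sets
\[
V_{i,0}=\Phi_L^*V_i,\qquad V_{i,l}=\Phi^{\nu_{il}}_{t_{il}}V_{i,l-1}
\]
satisfy $V_{i,m_i}\subset\Phi^*_L\mathcal O$. The set
\[
\cU=\Phi_L^*\mathcal O\ \cup\ \bigcup_{i,l}\ \bigcup_{0<s\le t_{il}}\Phi_s^{\nu_{il}}V_{i,l-1}
\]
is open and bounded, and it contains the required points.

Let $f$ be as in the statement, and let $f_0$ be its supremum over $\Phi^*_L\mathcal O$. Repeated use of \eqref{contr} gives $f\le\vartheta f_0$ on $\Phi_L^*\mathcal C$, where $\vartheta=\max_i\prod_lt_{il}^{-1}<1$. Applying \eqref{contr} to $\Phi^*$ gives $f\le\vartheta f_0$ on $\Phi_L^*\mathcal O$ as well. Hence $f_0=0$. A last application of \eqref{contr}, backwards along each chain, shows that $f=0$ on $\cU$.
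\end{proof}

\subsection{Convex integration}

For a bounded open set $\Omega$, let $\mathcal P(\Omega)$ consist of the pairs $(\phi,S)$ such that
\begin{itemize}
\item $\phi$ is a smooth volume-preserving diffeomorphism, equal to the identity outside a compact subset of $\Omega$;
\item $S=\Sigma^\circ$ for some symmetric $\Sigma\in C_c^\infty(\Omega)$ with $\nabla\cdot\Sigma=0$.
\end{itemize}
Such an $S$ has zero mean, and $\nabla\cdot S$ is a gradient. Let $Q_0$ be the open unit cube. For $z=(\F,\T)\in\cU$ and $(\phi,S)\in\mathcal P(Q_0)$ put $z_{\phi,S}=((\nabla\phi)^{-1}\F,\T+S)$, and define
\[
f(z)=\inf\Big\{\int_{Q_0}|\sR(z_{\phi,S})|\,dx:\ (\phi,S)\in\mathcal P(Q_0),\ z_{\phi,S}\text{ takes values in }\cU\Big\}.
\]
Clearly $0\le f\le|\sR|$. Each $z_{\phi,S}$ has compact range, so $f$ is upper semicontinuous.

\begin{lemma}\label{glue}
Let $Y$ be a smooth volume-preserving diffeomorphism of $\R^d$ and $\T$ a smooth field. Suppose that $z=((\nabla Y)^{-1},\T)$ takes values in $\cU$ on $\Omega$. For each $\varepsilon>0$ there is $(\phi,S)\in\mathcal P(\Omega)$ such that $z'=((\nabla(Y\circ\phi))^{-1},\T+S)$ takes values in $\cU$ on $\Omega$ and
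\[
\int_\Omega|\sR(z')|\,dx\le\int_\Omega f(z)\,dx+\varepsilon .
\]
One can arrange that $\phi\to\mathrm{id}$ uniformly and $S\to0$ weakly-$*$ in $L^\infty$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Let $\delta>0$, and let $x_0\in\Omega$ be a Lebesgue point of $f\circ z$. Choose a competitor for $f(z(x_0))$ within $\delta$ of the infimum, and rescale it to a cube $Q\subset\Omega$ centered at $x_0$. The rescaled map $\phi$ preserves $Q$, and $(\nabla(Y\circ\phi))^{-1}=(\nabla\phi)^{-1}\big((\nabla Y)^{-1}\circ\phi\big)$. By continuity of $z$, for all sufficiently small $Q$ the field $z'$ takes values in $\cU$ on $Q$, and
\[
\int_Q|\sR(z')|\,dx\le\int_Q(f(z)+3\delta)\,dx .
\]
By Vitali's theorem, finitely many disjoint cubes of this kind, of diameter less than $\delta$, cover $\Omega$ up to measure $\delta$. We modify $(Y,\T)$ on these cubes. As $\cU$ is bounded, the estimate follows for small $\delta$. Finally, $|\phi-\mathrm{id}|\le\delta$, and $S$ is uniformly bounded with zero mean on each cube.
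\end{proof}

\begin{lemma}\label{zero}
The function $f$ vanishes on $\cU$.
\end{lemma}

\begin{proof}
By Lemma \ref{geometry}, it suffices to prove convexity on a segment \eqref{segment} contained in $\cU$. Let its endpoints be $z_1,z_2$, and let $z=(\F,\T)=\lambda z_1+(1-\lambda)z_2$ with $0<\lambda<1$, so that $s_1<0<s_2$.

Given $\delta>0$, choose a smooth $1$-periodic function $h$ with zero mean and values in $[s_1,s_2]$, equal to $s_1$ and $s_2$ on proportions at least $\lambda-\delta$ and $1-\lambda-\delta$ of a period. Let $H$ be periodic with $H''=h$. Choose $\chi\in C_c^\infty(Q_0;[0,1])$ equal to one outside a set of measure $\delta$. Put $g=N^{-2}\chi(x)H(Nx\cdot\nu)$, so that
\[
\nabla^2g=\chi\,h(Nx\cdot\nu)\,\nu\otimes\nu+O(1/N).
\]
With $S_1=S-(\nu\cdot S\nu)\I$ and $\partial_\nu=\nu\cdot\nabla$, define
\begin{align*}
v&=(\partial_\nu g)\,a-(a\cdot\nabla g)\,\nu,\\
\Sigma&=(\partial_\nu^2g)\,S_1-(S_1\nabla\partial_\nu g)\otimes\nu-\nu\otimes(S_1\nabla\partial_\nu g)+(S_1:\nabla^2g)\,\nu\otimes\nu .
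\end{align*}
Both fields are divergence-free. Since $a\cdot\nu=0$ and $S_1\nu=0$,
\[
\nabla v=\chi h\,a\otimes\nu+O(1/N),\qquad\Sigma=\chi h\,S_1+O(1/N).
\]
Moreover $v=O(1/N)$ and $v\cdot\nu=O(1/N^2)$. So $\chi(x)h(Nx\cdot\nu)$ changes by $O(1/N)$ along the trajectories of $-v$ in unit time. The time-one map $\phi$ of $-v$ therefore satisfies $(\nabla\phi)^{-1}=\I+\chi h\,a\otimes\nu+O(1/N)$. It follows that
\[
z_{\phi,\Sigma^\circ}=z+\chi h\,\big((a\otimes\nu)\F,\,S\big)+O(1/N),
\]
which takes values in $\cU$ for large $N$.

Apply Lemma \ref{glue} on $Q_0$ to the pair $(\F^{-1}\phi,\T+\Sigma^\circ)$. The results are competitors for $f(z)$, so $f(z)\le\int_{Q_0}f(z_{\phi,\Sigma^\circ})dx$. Let $N\to\infty$ and then $\delta\to0$. As $f$ is bounded and upper semicontinuous, we get $f(z)\le\lambda f(z_1)+(1-\lambda)f(z_2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(i)}]
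Take a nonzero smooth symmetric divergence-free field $\Sigma_0$, compactly supported in the given ball, with $|\Sigma_0|<1$. The preceding proof provides such fields. Then $\T_0=\Sigma_0^\circ$ is not identically zero, because a divergence-free multiple of $\I$ is constant. Let $Y_0=\mathrm{id}$ and $\Omega=\{\T_0\ne0\}$. The field $(\I,\T_0)$ takes values in $\cU$ on $\Omega$, and has zero defect elsewhere.

Let $\eta_\delta$ be a mollifier. Using Lemmas \ref{glue} and \ref{zero}, we modify $(Y_n,\T_n)$ inductively inside $\Omega$, keeping its values in $\cU$. Write $\F_n=(\nabla Y_n)^{-1}$ and $Z_n=(\nabla Y_n-\I,\T_n)$. At step $n$, choose $\delta_n\le2^{-n}$ with $\|Z_n*\eta_{\delta_n}-Z_n\|_1\le2^{-n}$. The weak convergence in Lemma \ref{glue} lets us choose the next pair so that
\begin{gather*}
\|\T_{n+1}-(\F_{n+1}\F_{n+1}^T)^\circ\|_1\le2^{-n},\qquad|(\T_{n+1}-\T_n,\T_0)|\le2^{-n-2}\|\T_0\|^2,\\
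\|(Z_{n+1}-Z_n)*\eta_{\delta_j}\|_1\le2^{-n}\qquad(j\le n).
\end{gather*}
The fields $\F_n$, $\F_n^{-1}$ and $\T_n$ are bounded by a constant depending only on $\cU$, hence only on $d$. Any weak-$*$ limit point $Z$ of $(Z_n)$ satisfies
\[
\|Z_n-Z\|_1\le3\cdot2^{-n}+\|Z*\eta_{\delta_n}-Z\|_1\to0 .
\]
Thus $Y_n$ converges to a volume-preserving bi-Lipschitz map $Y$, equal to the identity outside the ball. Also $\F_n\to\F=(\nabla Y)^{-1}$ and $\T_n\to\T$ in $L^q_{loc}$ for every $q<\infty$.

The identities (A1)--(A3) pass to the limit, and $\T=(\F\F^T)^\circ$. For every divergence-free $\varphi\in C_c^\infty$,
\[
\int\F\F^T:\nabla\varphi\,dx=\lim_n\int\T_n:\nabla\varphi\,dx=0 .
\]
Hence $(0,\F-\I)$ is a stationary weak solution, with equality in \eqref{energy}. Finally $(\T,\T_0)\ge\frac12\|\T_0\|^2>0$, so $\F\not\equiv\I$.
\end{proof}

\end{document}
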